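# An exact conservativeness test for diffusions with divergence-free drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=L^0+N$ be a divergence-free perturbation of a symmetric diffusion operator, in the framework of Gim and Trutnau. We determine all pairs of nondecreasing functions $h,V$ for which the bounds $\Gamma(\psi)+N\psi\le h(\psi)$ and $\mu(\psi<s)\le V(s)$ force conservativeness. The answer is an integral test for the running maximum of $4s+\sqrt8B_s-\log V(s)$, where $B$ is a Brownian motion. For bounded $h$ the threshold is $\log V(s)=4s+4\sqrt{s\log\log s}$. As a corollary, the Grigor'yan–Sturm test extends to non-sectorial operators.

## 1. Introduction

### Setting

Let $E$ be a locally compact separable metric space and $\mu$ a Radon measure of full support. Let $\mathcal E^0(f,g)=\int\Gamma(f,g)\,d\mu$ be a strongly local regular symmetric Dirichlet form with domain $\mathcal F$. Write $\Gamma(f)=\Gamma(f,f)$, and let $\mathcal F_c$ be the set of bounded, compactly supported elements of $\mathcal F$.

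Let $N:\mathcal F_{loc}\cap L^\infty_{loc}\to L^1_{loc}$ be linear and satisfy the Leibniz and chain rules. Assume that $Nf=0$ a.e. on each Borel set where $f$ is constant, and that $\int Nf\,d\mu=0$ for $f\in\mathcal F_c$.

Let $(T_t)$ be a sub-Markovian $C_0$-semigroup of contractions on $L^2(\mu)$, with adjoint $(\hat T_t)$. Throughout we assume the following parts of hypotheses (H1) and (H2) of [GT]. They say that $(T_t)$ is the minimal semigroup of $L=L^0+N$, where $L^0$ is the generator of $\mathcal E^0$.

**(H1)** There are relatively compact open sets $E_n\uparrow E$ and sub-Markovian $C_0$-semigroups of contractions $\hat T^n_t$ on $L^p(E_n)$, $p=1$ or $2$, such that $\hat T^n_t(f1_{E_n})\uparrow\hat T_tf$ for $0\le f\in L^1\cap L^\infty$.

**(H2)** Their generators satisfy $D(\hat L^n)_b\subset\mathcal F$, where the subscript means bounded and functions are extended by zero. For $v\in D(\hat L^n)_b$,
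$$-\int\varphi\,\hat L^nv\,d\mu=\mathcal E^0(\varphi,v)+\int\varphi\,Nv\,d\mu$$
whenever $\varphi\in D(\hat L^n)_b$, or $\varphi\in\mathcal F_c$ has support in $E_n$.

No sector condition is assumed. The semigroup is *conservative* if $T_t1=1$. An *exhaustion* is a continuous function $\psi\ge0$ in $\mathcal F_{loc}$ with relatively compact sublevel sets. Put
$$H(\psi)=\Gamma(\psi)+N\psi .$$

### Known results

Suppose $N=0$ and $\rho$ is a proper intrinsic distance function. Grigor'yan [Gr] and Sturm [St] proved conservativeness under the sharp condition $\int^\infty r\,dr/\log\mu(\rho<r)=\infty$. A capacity criterion for symmetric forms was recently given in [Cap]. Sectorial forms were treated by Takeda–Trutnau [TT] and Oshima–Uemura [OU].

For general $N$, Gim and Trutnau refined the method of Gaffney and Davies [Da]. Let $\rho$ be an exhaustion with $\Gamma(\rho)$ and $N\rho$ locally bounded off a compact set. Let $\phi\in C^1$ increase from $0$ to $\infty$, and let $k$ be large. With $\mathcal R_n=\{2n\le\rho<4n\}$ and essential suprema, put
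$$c_n=\sup_{k\le\rho<4n}|H(\phi(\rho))|,$$
$$\hat A_n=\Big(\sup_{\mathcal R_n}\Gamma(\rho)^{1/2}+\sup_{\mathcal R_n}\phi'(\rho)\Gamma(\rho)\Big)\mu(\mathcal R_n)^{1/2}+\|N\rho\|_{L^2(\mathcal R_n)}.$$
Their main theorem [GT, Theorem 9] gives conservativeness if a further density hypothesis (H4) holds and
$$n^{-1}e^{Tc_n-\phi(2n)}\hat A_n\to0\quad\text{for some }T>0.\tag{1}$$

This allows the drift to compensate a large variance. To my knowledge it is still the strongest criterion of its kind; see its use in [LST, Proposition 3.31]. The Lyapunov criteria of [LST] use different data, as do the criteria of [Lee], which bound an antisymmetric matrix potential of the drift. We do not claim to contain those. Parabolicity of non-symmetric operators is studied in [PPS].

### New results

Let $h,V:[0,\infty)\to[1,\infty)$ be nondecreasing, with no further regularity. Consider the bounds
$$H(\psi)\le h(\psi)\ \text{ a.e. off a compact set},\qquad \mu(\psi<s)\le V(s)\ \text{ for large }s.\tag{2}$$
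Say that $(h,V)$ *forces conservativeness* if every semigroup as above having an exhaustion that satisfies (2) is conservative. For $f:[0,\infty)\to\mathbb R$ define
$$I(f)=\int_0^\infty\sup\{1/h(s):f(s)>x\}\,dx,\qquad\sup\emptyset=0 .$$
For continuous $h$, this is the Stieltjes integral of $1/h$ against the running maximum of $f^+$. Let $B$ be a standard Brownian motion, and set
$$D(s)=4s-\log V(s),\qquad Y_s=D(s)+\sqrt8\,B_s .$$

**Theorem 1.** *The pair $(h,V)$ forces conservativeness if and only if $I(Y)=\infty$ almost surely. If this test fails, there is an explosive diffusion on $\mathbb R^2$ with smooth, locally elliptic generator that satisfies (2).*

**Corollary 2.** *The deterministic condition $I(D)=\infty$ is always sufficient. Moreover:*

1. *For $V=e^{\kappa s}$ with $0\le\kappa<4$, conservativeness is forced if and only if $\int^\infty ds/h(s)=\infty$.*
2. *For $V=e^{4s}$, it is forced if and only if $\int^\infty ds/(\sqrt s\,h(s))=\infty$.*
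3. *For $V=\exp(4s+c\sqrt{s\log\log s})$ ($s$ large) and constant $h$, it is forced if and only if $c\le4$.*

**Corollary 3.** *Let $\rho$ be an exhaustion with $\Gamma(\rho)\le1$ and $N\rho\le b(\rho)$ off a compact set, where $b\ge0$ is nondecreasing. Then $(T_t)$ is conservative if*
$$\int^\infty\frac{r\,dr}{\log(2+\mu(\rho<r))+r\,b(r)}=\infty .$$

Compared with (1), Theorem 1 needs only a one-sided bound on $H$. It needs no separate bounds on $\Gamma(\psi)$ or $N\psi$, and no (H4). The weight $e^{-2\psi}$ implicit in (1) is replaced by the optimal one.

For example, on $\mathbb R^d$ let $\Gamma(f)=\langle\mathbf a\nabla f,\nabla f\rangle$, $Nf=\langle\mathbf b,\nabla f\rangle$ and $\mu(|x|<R)=O(R^d)$. Take $\psi=\theta\log^+|x|$ in Corollary 2(1). Conservativeness follows if, for some $\theta>d/4$ and all large $|x|$,
$$\theta\,\langle\mathbf ax,x\rangle/|x|^2+\langle\mathbf b,x\rangle\le C|x|^2\log|x|\,\log\log|x| .$$

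Condition (1) involves energies of cut-off functions rather than volume alone. We therefore also prove a variant that contains the theorem of [GT] in full.

**Theorem 4.** *Let $\psi$ be an exhaustion. Let $\chi_n\in\mathcal F_c$ take values in $[0,1]$ and equal $1$ on any given compact set for large $n$. Put $b_n=(N\chi_n)^-$, and suppose $H(\psi)\le c_n$ a.e. on $\{\chi_n>0\}$, with $c_n\ge0$. Then $(T_t)$ is conservative if, for some $T>0$ and $0<\kappa<4$,*
$$\liminf_{n\to\infty}\ e^{Tc_n}\int e^{-\kappa\psi}\big(\Gamma(\chi_n)+b_n\wedge b_n^2\big)\,d\mu=0 .$$

To recover (1), take $\kappa=2$, $\psi=(\phi(\rho)-\phi(k))^+$ and $\chi_n=1\wedge(2-\rho/2n)^+$. The integral is then $O(n^{-2}e^{-2\phi(2n)}\hat A_n^2)$.

## 2. Preliminaries

Write $f^*(s)=\sup_{t\le s}f(t)$ and $\ell(s)=(1+s)^{1/3}$. Directly from its definition, $I$ is monotone and positively homogeneous, and
$$I(f^*)=I(f),\quad I(f+g)\le2I(f)+2I(g),\quad I(1)\le1,\quad I(\log h)\le1.\tag{3}$$
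The integrand defining $I(Y)$ is lower semicontinuous in $(x,B)$, so $I(Y)$ is measurable.

**Lemma 5.** *The probability $\mathbb P(I(Y+c\ell)=\infty)$ does not depend on $c\in\mathbb R$ and is $0$ or $1$. If it is $0$, then $I(D)<\infty$.*

*Proof.* By (3), bounded perturbations do not affect finiteness of $I$. So the event is a tail event for the increments of $B$, and Kolmogorov's zero–one law applies. Since $\ell'\in L^2(0,\infty)$, the Cameron–Martin theorem gives independence of $c$. Finally, $2D=(D+\sqrt8B)+(D-\sqrt8B)$ and both summands have the law of $Y$, so (3) gives the last claim. ∎

In pathwise estimates, $C$ and the constants in $O(\cdot)$ may be random but are a.s. finite. Gaussian tails and Borel–Cantelli, applied to pairs of integers and to unit intervals, give
$$|B_a-B_b|\le C\sqrt{(1+|a-b|)\log(2+a+b)}\qquad(a,b\ge0).\tag{4}$$

Put $w=\int_0^\infty5e^{-5t}T_t1\,dt$ and $u=(1-w)/2$. Then $0\le u\le\frac12$, and conservativeness is equivalent to $u=0$.

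**Lemma 6.** *We have $u\in\mathcal F_{loc}$ and*
$$\int\big(\Gamma(u,\varphi)-\varphi Nu+5u\varphi\big)\,d\mu=0\qquad(\varphi\in\mathcal F_c).\tag{5}$$

*Proof.* The assumptions on $N$ give $\int fNg=-\int gNf$ when one factor has compact support. Fix $n$ and let $R_\alpha=\alpha(\alpha-\hat L^n)^{-1}$. By (H1) there is $w_n$, vanishing off $E_n$, with $\int w_nf=\int R_5f$ for all bounded $f$ on $E_n$. Moreover $0\le w_n\uparrow w$.

For bounded $f$ let $v=R_\alpha f$. Then $-\hat L^nv=\alpha(f-v)$, and $v\to f$ boundedly in measure as $\alpha\to\infty$. The definition of $w_n$, and (H2) with $\varphi=v$, give
$$-\int w_n\hat L^nv=5\int(1-w_n)v,\qquad \mathcal E^0(v,v)=\alpha\int v(f-v)\le-\int f\hat L^nv.\tag{6}$$

For $f=w_n$ this yields $\mathcal E^0(v,v)\le5\mu(E_n)$. Hence $w_n\in\mathcal F$, $R_\alpha w_n\to w_n$ weakly in $\mathcal F$, and (H2) extends to the test function $w_n$.

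Now let $f=\varphi\in\mathcal F_c$ be supported in $E_n$. Then $\mathcal E^0(v,v)\le\mathcal E^0(\varphi,v)-\int vN\varphi$, so $v\to\varphi$ weakly in $\mathcal F$. The first identity in (6) reads
$$\mathcal E^0(w_n,v)-\int vNw_n=5\int(1-w_n)v .$$
Letting $\alpha\to\infty$ shows that $u_n=(1-w_n)/2$ satisfies (5) for such $\varphi$.

For $\chi\in\mathcal F_c$ and large $n$, the choice $\varphi=\chi^2u_n$ gives
$$\mathcal E^0(\chi u_n,\chi u_n)\le\int u_n^2\big(\Gamma(\chi)-\chi N\chi\big),$$
which is bounded in $n$. Thus $\chi u_n\to\chi u$ weakly in $\mathcal F$. Writing the drift term as $\int u_nN\varphi$, we pass to the limit and obtain (5). ∎

Let $G(v,s)$ be smooth near $[0,\frac12]\times[0,\infty)$ and vanish for large $s$. With all derivatives evaluated at $(u,\psi)$,
$$\int\Big(5uG_v+G_{vv}\Gamma(u)+G_{vs}\Gamma(u,\psi)-G_s\Gamma(\psi)\Big)d\mu=\int(-G_s)\,H(\psi)\,d\mu.\tag{7}$$
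Indeed, for $G=\Phi(v)g(s)$ take $\varphi=\Phi'(u)g(\psi)$ in (5) and use $-\int g(\psi)N\Phi(u)=\int\Phi(u)g'(\psi)N\psi$. The general case follows by $C^2$ approximation with polynomials multiplied by a fixed cut-off in $s$.

## 3. Proof of Theorem 1: sufficiency

Assume (2) and $I(Y)=\infty$ a.s. The three $\Gamma$-terms in (7) have nonnegative sum if
$$\begin{pmatrix}G_{vv}&G_{vs}/2\\ G_{vs}/2&-G_s\end{pmatrix}\ge0.\tag{8}$$
We build $G$ as a superposition of truncated squares. This reduces (8) to the linear backward equation of a subordinator.

### Step 1. A reflected subordinator

Let $X_t$ be $2t$ plus a rate-one compound Poisson process whose jumps $\xi$ are exponential with mean $2$. Then $X_1$ has mean $4$ and variance $8$. Put $P_tf(z)=\mathbb Ef(z-X_t)$.

Fix any integer $k_0\ge2$ such that $H(\psi)\le h(\psi)$ a.e. on $\{\psi\ge k_0-1\}$. Set
$$h_k=h(k+1),\qquad e^{-z_k}=k^2h(k+1)V(k+1).$$
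For $n>k_0$ let $U_n\equiv1$, and define for $k=n-1,\dots,k_0$
$$U_k(z)=(P_1U_{k+1})(z\vee z_k)\,e^{-(z_k-z)^+/h_k}.$$
By backward induction, $0<U_k\le1$, $U_k(+\infty)=1$ and $0\le U_k'\le U_k/h_k$. Also $U_k\le P_1U_{k+1}$, with equality on $[z_k,\infty)$. We claim that
$$U_{k_0}(z)\to0\quad\text{as }n\to\infty,\text{ for every }z.\tag{9}$$

Put $K_{k_0-1}=0$ and $K_k=\max_{k_0\le j\le k}(X_j-X_{k_0}+z_j-z)^+$. Unwinding the recursion gives
$$U_{k_0}(z)=\mathbb E\exp\Big(-\sum_{k=k_0}^{n-1}\frac{K_k-K_{k-1}}{h_k}\Big).$$
The infinite sum equals $I(f)$, where $f=X_j-X_{k_0}+z_j-z$ on $[j+1,j+2)$ for $j\ge k_0$, and $f=0$ on $[0,k_0+1)$.

The variable $X_1$ has a finite exponential moment. So the Komlós–Major–Tusnády theorem [KMT] provides a coupling with $X_j=4j+\sqrt8B_j+O(\log j)$ a.s. By (4) and the monotonicity of $V$ and $h$,
$$Y-\ell\le f+\log h+C .$$
Lemma 5 and (3) give $I(f)=\infty$ a.s. This proves (9).

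### Step 2. Interpolation

For $s\in[k,k+1]$ with $k_0\le k<n$, define
$$W(z,s)=P_{k+1-s}U_{k+1}(z),\qquad U(z,s)=\min\{W(z,s),\ U_k(z)+4(s-k)\}.$$
Set $U=U_{k_0}$ for $s\le k_0$ and $U=1$ for $s\ge n$. On each strip $W$ is Lipschitz, and the backward equation holds a.e.:
$$W_s=2W_z+\mathbb E\big[W(z,s)-W(z-\xi,s)\big]=2W_z+e^{-z/2}Q(z),\tag{10}$$
where $Q(z)=\int_{-\infty}^ze^{x/2}W_z(x,s)\,dx$.

Since $0\le W_z\le W/h_k$ and $\mathbb E\xi=2$, we get
$$0\le W_s\le4W/h_k\le4.\tag{11}$$
Consequently $U$ is Lipschitz on $\mathbb R^2$, nondecreasing in both variables, and satisfies $U_s\le4$. Moreover $U=W$ on $[z_k,\infty)\times[k,k+1]$.

### Step 3. The test function

Let $\varepsilon(s)=13e^{z_k}$ on $[k,k+1)$ for $k_0\le k<n$, and $\varepsilon=0$ elsewhere. For $v<1$ put
$$G(v,s)=\frac12\int_{\mathbb R}e^z\big((v-U(z,s))^+\big)^2dz+\int_s^\infty\varepsilon(t)\,dt .$$
The first integrand vanishes for large $z$, locally uniformly in $v<1$. Hence $G$ and $G_v=\int e^z(v-U)^+dz$ are locally Lipschitz. Also $G=0$ for $s\ge n$, and $G_s=0$ for $s<k_0$.

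Let $\delta(s)=17/(k^2V(k+1))$ on $[k,k+1)$ for $k\ge1$, and $\delta=17$ on $[0,1)$. This function is nonincreasing. By (2), $C_0=\int\delta(\psi)\,d\mu$ is finite, and it does not depend on $n$.

**Claim.** *For a.e. $(v,s)$ with $v<1$ and $s\ge0$, (8) holds and*
$$h(s)(-G_s)\le4vG_v+\delta(s).\tag{12}$$

Only $s\in(k,k+1)$ with $k_0\le k<n$ needs checking. Let $\zeta=\sup\{z:U(z,s)<v\}$. If $\zeta=-\infty$, then $G_v=G_{vv}=G_{vs}=0$ and $-G_s=\varepsilon$, so both assertions hold.

Otherwise $U(\zeta,s)=v$. Put $M(z)=\int_{-\infty}^ze^xU_s(x,s)\,dx\in[0,4e^z]$. Differentiation under the integral gives, a.e.,
$$G_{vv}=e^\zeta,\qquad G_{vs}=-M(\zeta),\qquad-G_s=\Pi+13e^{z_k},$$
where, by an integration by parts,
$$\Pi=\int_{-\infty}^\zeta e^z(v-U)U_s\,dz=\int_{-\infty}^\zeta MU_z\,dz\ge0 .$$

On $(z_k,\zeta)$, (11) gives $h_kU_s\le4v$. On $(-\infty,z_k)$ we have $(v-U)^+U_s\le4$. Thus $h_k\Pi\le4vG_v+4h_ke^{z_k}$, which proves (12).

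For (8) we must show
$$\tfrac14e^{-\zeta}M(\zeta)^2\le\Pi+13e^{z_k}.$$
If $\zeta\le z_k$, the left side is at most $4e^{z_k}$. So let $\zeta>z_k$. By (10),
$$\tilde M(z):=\int_{-\infty}^ze^xW_s(x,s)\,dx=2e^{z/2}Q(z),\qquad\text{hence}\qquad\tilde MW_z=(Q^2)' .$$
We have $0\le\tilde M\le4e^z$. The difference $M-\tilde M$ is constant on $[z_k,\infty)$, so $|M-\tilde M|\le4e^{z_k}$ there. Since $\int W_z\,dz\le1$, we also have $Q(z_k)^2\le e^{z_k}$. Therefore
$$\Pi\ge\int_{z_k}^\zeta(\tilde M-4e^{z_k})W_z\,dz\ge Q(\zeta)^2-5e^{z_k},$$
$$\tfrac14e^{-\zeta}M(\zeta)^2\le\tfrac14e^{-\zeta}\big(\tilde M(\zeta)^2+4e^{z_k}\cdot8e^\zeta\big)=Q(\zeta)^2+8e^{z_k}.$$
Together these prove the claim.

### Step 4. Conclusion

For small $\theta>0$, let $G^\theta(v,s)$ be the average of $G(v+\theta a,s+\theta b)$ against a smooth probability density supported in $(a,b)\in[0,1]^2$. Then $G^\theta$ is smooth and satisfies (8), and $G^\theta_s=0$ for $s\le k_0-1$. By the monotonicity of $h$ and $\delta$,
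$$0\le h(s)(-G_s^\theta)\le4(v+\theta)G^\theta_v+\delta(s).$$
So (7) gives $\int5uG_v^\theta\,d\mu\le\int4(u+\theta)G_v^\theta\,d\mu+C_0$. Letting $\theta\to0$ yields $\int uG_v(u,\psi)\,d\mu\le C_0$. In particular,
$$\int_{\{\psi\le k_0\}}u\int_{\mathbb R}e^z\big(u-U_{k_0}(z)\big)^+dz\,d\mu\le C_0 .$$

Let $n\to\infty$. By (9) and Fatou's lemma, the inner integral tends to infinity wherever $u>0$. Hence $u=0$ a.e. on $\{\psi\le k_0\}$. As $k_0$ can be arbitrarily large, $u=0$. ∎

## 4. Proof of Theorem 1: necessity

Suppose the test fails. By Lemma 5, $I(Y+2\ell)<\infty$ a.s. and $I(D)<\infty$. Put $\Lambda=\log V$. If $\Lambda(s)<x\le s$, then $D(x)>x$. Hence
$$\int_0^s\frac{dx}{h(x)}\le\Lambda(s)+I(D).\tag{13}$$

### Step 1. Regularizing the data

Extend $h$ by $h(0)$ to negative arguments. Define
$$\Lambda_1(s)=\inf_{t\ge0}\big(\Lambda(t)+5(s-t)^+\big),\qquad s\in\mathbb R .$$
This function is nondecreasing and $5$-Lipschitz. For $s\ge0$ the infimum may be restricted to $t\le s$, and $0\le\Lambda_1(s)\le\Lambda(s)$.

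Let $\lambda$ and $\tilde h$ be the convolutions of $\Lambda_1-\log(1+\Lambda_1)$ and of $h$ with a smooth probability density supported in $[0,1]$. Then $0\le\lambda'\le5$, and for $s\ge0$,
$$e^{\lambda(s)}\le\frac{V(s)}{1+\Lambda(s)},\qquad\lambda(s)\ge\Lambda_1(s)-O(\log(2+s)),\qquad h(s-1)\le\tilde h(s)\le h(s).\tag{14}$$

Put $\tilde Y_s=4s+\sqrt8B_s-\lambda(s)+\ell(s)$. For $0\le t\le s$, (4) gives $\sqrt8(B_s-B_t)\le\frac13(s-t)+O(\log(2+s))$. Since $\ell'\le\frac13$,
$$4s+\sqrt8B_s-\Lambda(t)-5(s-t)+2\ell(s)\le Y_t+2\ell(t)+O(\log(2+s)).$$
Taking the supremum over $t$ and using (14) gives $\tilde Y\le(Y+2\ell)^*+C$. Thus
$$I(\tilde Y)<\infty\quad\text{a.s.}\tag{15}$$

### Step 2. A model on a half-plane

Choose a smooth nondecreasing $\eta$ on $\mathbb R$ that equals $0$ for $r\le0$, equals $e^{-1/r}$ for small $r>0$, and equals $1$ for $r\ge1$. On $\mathbb R^2$, with coordinates $(s,r)$, put
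$$\omega=\eta(r)e^{\lambda(s)-r},\qquad S=\omega-e^{\lambda(s)}\int_r^\infty\eta'(x)e^{-x}dx,\qquad Z=\partial_s+(\lambda'-2)\partial_r .$$
Then $S_s=\lambda'S$ and
$$\omega+S_r=2\eta'(r)e^{\lambda-r}.\tag{16}$$
On $\{r>0\}$ consider the elliptic operator
$$\mathcal Lf=\omega^{-1}\big[\operatorname{div}(\omega\,(Zf)Z)+\partial_r(e^{-s}\omega f_r)+S_rf_s-S_sf_r\big].$$

Let $\beta=\eta'/\eta$ and $\gamma=1-S/\omega$. Both are nonnegative functions of $r$ that vanish for $r\ge1$. We have $\operatorname{div}Z=0$, $Z\log\omega=2+(\lambda'-2)\beta$ and $S_r/\omega=2\beta-1$. In the coordinates $s$ and $y=r+4s-\lambda(s)$, it follows that
$$\mathcal L=(\partial_s+2\partial_y)^2+e^{-s}\partial_y^2+(1+\lambda'\beta)\partial_s+\big(4\beta+\lambda'\gamma+e^{-s}\beta-e^{-s}\big)\partial_y .$$

Start the corresponding diffusion at $(s,r)=(3,1)$, and let $\tau$ be its lifetime in $\{r>0\}$. Put $A_t=\int_0^t\beta(r_{t'})\,dt'$. With a Brownian motion $B'$ independent of $B$, we realize it as
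$$s_t=3+t-\sqrt2B_t+\int_0^t\lambda'\,dA,\tag{17}$$
$$dy_t=-\sqrt8\,dB_t+\sqrt{2e^{-s_t}}\,dB'_t+(4+e^{-s_t})\,dA_t+(\lambda'\gamma-e^{-s_t})\,dt.\tag{18}$$

We claim that $s_t\to\infty$ as $t\uparrow\tau$. If $\tau=\infty$, this is clear from (17). If $\tau<\infty$, then (17) shows that $s_t$ has a limit in $(-\infty,\infty]$, and we must exclude a finite limit. With $a=(\lambda'-2)^2+e^{-s}>0$,
$$\mathcal Lr=a\beta+\lambda'\gamma+\lambda'+\lambda''-4-e^{-s},\qquad\mathcal L(r-\log r)=(1-r^{-1})\mathcal Lr+ar^{-2}.$$
Since $\beta=r^{-2}$ near $0$, the last expression is bounded above on each set $\{|s|\le n,\ r>0\}$. By Dynkin's formula, $r_t$ cannot approach $0$ or $\infty$ in finite time while $s_t$ stays bounded. This proves the claim.

### Step 3. A finite clock

The event $\Omega_0=\{\inf_{t<\tau}s_t>2\}$ has positive probability by (17). We show that a.s. on $\Omega_0$,
$$\int_0^\tau e^{-s_t}dt+\int_0^\tau\frac{dA_t}{\tilde h(s_t)}<\infty.\tag{19}$$

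By (17), $s_t\ge t/2-C$. So the first integral is finite, and the $B'$-integral in (18) is bounded. At every time with $r_t\le1$, (18) therefore gives
$$4A_t\le4s_t-\lambda(s_t)+\sqrt8B_t+C.$$

Put $\sigma=s_t-1>1$. We have $t\le2\sigma+C$. By (17) and (4),
$$|\sigma-t|\le5A_t+C\sqrt{\sigma\log(2+\sigma)}.$$
Another application of (4) gives
$$\sqrt8\,|B_t-B_\sigma|\le A_t+C\sigma^{1/4}\log(2+\sigma)\le A_t+\ell(\sigma)+C .$$
Hence $A_t<\tilde Y_{s_t-1}+C$ whenever $r_t\le1$. The measure $dA$ is carried by these times, and $\tilde h(s_t)\ge h(s_t-1)$. Therefore
$$\int_0^\tau\frac{dA_t}{\tilde h(s_t)}\le\int_0^\tau\sup\{1/h(\sigma):\tilde Y_\sigma+C>A_t\}\,dA_t\le I(\tilde Y+C).$$
This is finite by (15), proving (19).

### Step 4. An operator on the whole plane

Since $s_t\to\infty$, the part of the path in $\{s\le n\}$ is a compact subset of $\{r>0\}$. Choose $q_n$ such that this part leaves $\{1/q_n<r<q_n\}$ with probability less than $2^{-n-1}\mathbb P(\Omega_0)$. Take a smooth function $q\ge2$ with $q\ge q_n$ on $[n-1,n]$ for $n\ge1$. With positive probability the whole path lies in
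$$O=\{s>2,\ 1/q(s)<r<q(s)\}.$$

Let $\vartheta=\eta(s-1)\,\eta(r+1)\,\eta(q(s)+1-r)$. Then $\vartheta=1$ on $\bar O$. Also $S\vartheta_r\le0$, because $S<0$ for $r\le0$ and $S>0$ for $r\ge1$.

The coordinate $s$ is proper on a closed neighbourhood of $\operatorname{supp}\vartheta$, and $\omega>0$ on $\bar O$. So by partitions of unity we can choose, on $\mathbb R^2$:

- a smooth exhaustion $\psi$ equal to $s$ near $\operatorname{supp}\vartheta$;
- a smooth integrable $m_0>0$ with $m_0\le e^{-s}\omega$ on $\bar O$;
- a smooth $\nu\ge0$ with zero set $\bar O$ and $\nu|\nabla\psi|^2\le m_0$.

Define
$$\mathbf a=\vartheta\omega\,(Z\otimes Z+e^{-s}\partial_r\otimes\partial_r)+\nu\,\mathrm{Id},\qquad J=\big((\vartheta S)_r,\,-(\vartheta S)_s\big),$$
$$m=\frac{2\vartheta\,\eta'(r)e^{\lambda-r}}{\tilde h(s)}+m_0,\qquad\mu=m\,ds\,dr,\qquad Lf=\frac{\operatorname{div}(\mathbf a\nabla f)+J\cdot\nabla f}{m}.$$
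All coefficients are smooth, $\mathbf a$ is positive definite, and $\operatorname{div}J=0$. The minimal semigroup of $L$ satisfies (H1) and (H2), using the Dirichlet problems on discs, with $\Gamma(f)=\langle\mathbf a\nabla f,\nabla f\rangle/m$ and $Nf=J\cdot\nabla f/m$.

By (16),
$$mH(\psi)=\vartheta(\omega+S_r)+S\vartheta_r+\nu|\nabla\psi|^2\le2\vartheta\eta'e^{\lambda-r}+m_0\le m\,h(\psi).$$
By (13) and (14), with a deterministic constant $C_1$,
$$\mu(\psi<s)\le2e^{\lambda(s)}\int_0^s\frac{dx}{h(x)}+\int m_0\le C_1V(s).$$
Dividing $\mathbf a$, $J$ and $m$ by $C_1$ changes neither $L$ nor $H(\psi)$, and gives (2).

On $O$ we have $L=(\omega/m)\mathcal L$, with the original $m$. Until it leaves $O$, the $L$-diffusion is therefore the $\mathcal L$-diffusion run with the clock $\int(m/\omega)\,dt$. On $O$ we also have $m/\omega\le2\beta/\tilde h+e^{-s}$. By (19), the $L$-diffusion started at $(3,1)$ reaches infinity in finite time with positive probability. Since $T_t1$ is continuous by parabolic regularity, $(T_t)$ is not conservative. ∎

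## 5. The remaining proofs

**Proof of Corollary 2.** The first assertion follows from Lemma 5 and Theorem 1.

(1) We have $Y_s/s\to4-\kappa>0$ a.s., and $I(s\mapsto s)=\int_0^\infty ds/h(s)$. Apply (3).

(2) Here $Y=\sqrt8B$. Let $\tau_x=\inf\{s:B_s>x\}$, which has the law of $x^2\tau_1$. We have $I(B)=\int_0^\infty dx/h(\tau_x+)$, so we may assume that $h$ is right-continuous. Since $\tau_1^{-1/2}$ has the law of $|B_1|$,
$$\mathbb EI(B)=\mathbb E|B_1|\int_0^\infty\frac{dx}{h(x^2)} .$$
So $I(B)<\infty$ a.s. if this integral converges.

For the converse we use the argument of Jeulin's lemma. If $I(B)<\infty$ a.s., then $I(B)$ is bounded on an event $\Omega'$ of probability at least $\frac12$. Choose $R$ with $\mathbb P(\tau_1\le R)\ge\frac34$. Then
$$\infty>\mathbb E[1_{\Omega'}I(B)]\ge\frac14\int_0^\infty\frac{dx}{h(Rx^2)} .$$
A change of variables gives the stated test.

(3) For constant $h$, $I(f)=\infty$ means $\sup f=\infty$. If $c>4$, then $\sup Y<\infty$ by the law of the iterated logarithm. By Kolmogorov's test [IM, §1.8], a.s. $B_s>\sqrt{2s\log\log s}$ for arbitrarily large $s$. So $\sup(Y+\ell)=\infty$ when $c\le4$, and Lemma 5 applies. ∎

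**Proof of Corollary 3.** Put $f(r)=r^2+\log(2+\mu(\rho<r))+rb(r)$. Then $\sum_j4^j/f(2^j)=\infty$. This follows from dyadic decomposition and the fact that $\sum x_j=\infty$ implies $\sum x_j/(1+x_j)=\infty$ for $x_j\ge0$.

Let $\phi$ be the greatest convex function on $[0,\infty)$ with $\phi(0)=0$ and $\phi(2^j)\le f(2^j)$ for $j\ge0$. Since $f(r)/r\to\infty$, it is piecewise linear with vertices $0=r_0<r_1<\cdots\to\infty$. Put $s_i=\phi(r_i)$, so that $s_i=f(r_i)$ for $i\ge1$. The slopes $p_i$ on $(r_{i-1},r_i)$ increase, and $p_i\ge s_i/r_i\ge1\vee b(r_i)$.

Take $\psi=\phi(\rho)$ and $V(s)=2+\mu(\psi<s)$. Let $h=2p_i^2$ on $(s_{i-1},s_i]$ and $h(0)=1$. Then (2) holds, by the locality of $\Gamma$ and $N$. Moreover $D(s_i)\ge3s_i$, so
$$I(D)\ge\sum_i\frac{3(s_i-s_{i-1})}{2p_i^2}=\frac32\int_0^\infty\frac{dr}{\phi'(r)} .$$
By convexity, $\phi'\le f(2^j)/2^{j-1}$ on $(2^{j-2},2^{j-1})$. So the last integral is at least $\frac18\sum_j4^j/f(2^j)=\infty$, and Corollary 2 applies. ∎

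**Proof of Theorem 4.** We test with large powers of $u$, a device familiar from work on the weak maximum principle [PRS]. Suppose $u\ne0$, and rescale so that $\|u\|_\infty=1$. For $p\ge2$ and $g\in\mathcal F_c$, take $\varphi=u^{p-1}g^2$ in (5). The Cauchy–Schwarz inequality gives
$$5p\int u^pg^2\,d\mu\le\int u^p\Big(\frac p{p-1}\Gamma(g)-2gNg\Big)d\mu .$$

Let $g=\chi_ne^{-\kappa\psi/2}$. Since $\kappa<4$, there are $p_0\ge2$ and $C$, depending only on $\kappa$, such that for $p\ge p_0$,
$$\frac p{p-1}\Gamma(g)-2gNg\le e^{-\kappa\psi}\big(\kappa\chi_n^2H(\psi)+C\,\Gamma(\chi_n)+2\chi_nb_n\big).$$
Use $2\chi_nb_n\le\chi_n^2+2(b_n\wedge b_n^2)$ and take $p=p_0+c_n$. Then $5p-\kappa c_n-1\ge1$, so
$$\int u^{p_0+c_n}\chi_n^2e^{-\kappa\psi}\,d\mu\le(C+2)\int e^{-\kappa\psi}\big(\Gamma(\chi_n)+b_n\wedge b_n^2\big)\,d\mu .$$
There is a relatively compact set of positive measure on which $u\ge e^{-T}$. Hence, for large $n$, the left side is at least $c\,e^{-Tc_n}$ with $c>0$ independent of $n$. This contradicts the hypothesis. ∎
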